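\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\mt}{\varnothing}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Prim}{\operatorname{Prim}}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\begin{document}

\title{Gauge orbits and the ideals of self-similar $k$-graph C*-algebras}
\author{Claude}
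\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G,\Lambda)$ be a pseudo free self-similar $k$-graph with $G$ amenable. Li and Yang classified the gauge- and diagonal-invariant ideals of $\O_{G,\Lambda}$ by sets of vertices and, under two further hypotheses, its primitive ideals by maximal tails and characters of periodicity groups. We give short proofs of both theorems, starting from the defining relations. The primitive ideals belonging to one maximal tail are shown at the outset to form a single orbit of the gauge action, after which only a stabilizer has to be computed. We use no groupoids, product systems, $P$-graphs or Morita equivalences, and no form of the Effros--Hahn conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a row-finite source-free $k$-graph carrying a pseudo free self-similar action of a countable group $G$. The C*-algebra $\O_{G,\Lambda}$ of Li and Yang is a common generalization of the $k$-graph algebras of \cite{KP00} and the algebras of \cite{EP17}. The paper \cite{LY19} has two main results about it. The first (Theorem~4.5 there) matches the gauge- and diagonal-invariant ideals with the $G$-hereditary $G$-saturated sets of vertices. The second and deeper one (Theorem~5.5 there) lists the primitive ideals under two hypotheses, called (FV) and (Cyc). Its proof adapts the argument of Carlsen, Kang, Shotwell and Sims for $k$-graphs \cite{CKSS14}. One passes to a quotient, to an ideal in it, to a full corner of that ideal, and finally to the algebra of a self-similar $P$-graph, whose uniqueness theorem is obtained from product system and groupoid models.

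Later treatments use groupoids throughout. For trivial $G$, see Sims and Williams \cite{SW16}, who realize a piece of the algebra as an algebra induced along the gauge action, and Christensen and Neshveyev \cite{CN24}. The closest work is \cite{CN26}, where Christensen and Neshveyev remove (FV), require amenability only of the vertex stabilizers, and also determine the Jacobson topology. They build on the Effros--Hahn conjecture for amenable groupoids, proved in \cite{IW09}, and on their earlier analysis of induced ideals.

In this paper we prove both theorems of Li and Yang using only textbook C*-algebra theory and the Baire category theorem. Section~\ref{S:pre} contains the definitions and a lemma on torus actions: two primitive ideals with the same largest invariant subideal lie in the same orbit. In Section~\ref{S:inv} we give a criterion for a gauge-invariant ideal to be generated by vertex projections, and the first theorem follows. The second is proved in Section~\ref{S:prim}. By the same criterion, the largest gauge-invariant subideal of a primitive ideal depends only on its maximal tail. So the primitive ideals with a given tail form one orbit, and we read off the stabilizer from one generic infinite path. The argument does not need (FV), works with amenable vertex stabilizers, and allows $k=\infty$. In view of \cite{CN26}, our contribution is the proof rather than this extra generality, and we do not treat the Jacobson topology. Section~\ref{S:ex} has two examples which explain how the statements of \cite{LY19} have to be read.

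Several ingredients are familiar. Lemma~\ref{L:orbit} is a form of the known fact that quasi-orbits of compact groups are orbits (compare \cite{MR76} and \cite[Section~4]{KiP23}). Sorting primitive ideals by their largest invariant subideals is standard in ring theory, following Moeglin and Rentschler; see \cite{GL00,Lor08}. Lemma~\ref{L:crit} adapts the usual analysis of the core \cite{KP00,RSY03}. The compression in Proposition~\ref{P:core} is of the kind used in \cite[Proposition~4.7]{LY19}, and that proposition has a groupoid counterpart in \cite{CN26}. Choosing a generic path by category is also a standard device, used for instance in \cite{CN24}. All these steps are proved below.

\subsection*{Notation and Conventions}

We allow $1\le k\le\infty$. Elements of $\bN^k$ and $\bZ^k$ are finitely supported, and $z\in\bT^k$ is identified with the character $n\mapsto z^n$ of $\bZ^k$. Ideals are closed and two-sided. Results of \cite{LY19} are numbered as in the arXiv version of June 2019.

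\section{Preliminaries}\label{S:pre}

\subsection{Torus actions}

\begin{lem}\label{L:orbit}
Let $\gamma$ be a strongly continuous action of $\bT^k$ on a C*-algebra, and let $P,Q$ be primitive ideals with $\bigcap_z\gamma_z(P)=\bigcap_z\gamma_z(Q)$. Then $P=\gamma_w(Q)$ for some $w\in\bT^k$.
\end{lem}

\begin{proof}
We claim that $\gamma_z(P)\subseteq Q$ for some $z$. If not, choose for each $z$ a positive $a_z\in\gamma_z(P)$ with $\|a_z+Q\|>1$. The set $V_z:=\{t:\|\gamma_t^{-1}(a_z)+P\|<1\}$ is an open neighbourhood of $z$. The ideal $J_z:=\bigcap_{t\in V_z}\gamma_t(P)$ contains $(a_z-1)_+$, so $J_z\not\subseteq Q$. Finitely many $V_z$ cover $\bT^k$, and the intersection of the corresponding $J_z$ is $\bigcap_t\gamma_t(P)\subseteq Q$. This is impossible since $Q$ is prime.

By symmetry, $\gamma_w(Q)\subseteq P$ for some $w$. With $t:=wz$ we get $\gamma_t(P)\subseteq\gamma_w(Q)\subseteq P$. By compactness there are integers $n_i\ge1$ with $t^{n_i}\to1$. So $\gamma_t^{-1}(a)=\lim_i\gamma_t^{n_i-1}(a)\in P$ for all $a\in P$. Hence $\gamma_t(P)=P$, and $\gamma_w(Q)=P$.
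\end{proof}

\subsection{Self-similar $k$-graphs}

Let $\Lambda$ be a countable row-finite source-free $k$-graph \cite{KP00} with degree map $d$. A \emph{self-similar $k$-graph} $(G,\Lambda)$ consists of an action of a countable group $G$ on the set $\Lambda$, preserving $d$ and commuting with $r$ and $s$, and of elements $g|_\mu\in G$ such that
\[
g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu),\quad g|_v=g,\quad g|_{\mu\nu}=(g|_\mu)|_\nu,\quad (gh)|_\mu=g|_{h\cdot\mu}\,h|_\mu
\]
for $g,h\in G$, $v\in\Lambda^0$ and composable $\mu,\nu\in\Lambda$. In particular $g|_\mu\cdot s(\mu)=g\cdot s(\mu)$. It is \emph{pseudo free} if $g\cdot\mu=\mu$ and $g|_\mu=1$ together force $g=1$. We write $G_v$ for the stabilizer of a vertex $v$.

\subsection*{Standing assumptions}
\textsf{$(G,\Lambda)$ is pseudo free. In Sections~\ref{S:inv} and~\ref{S:prim}, every $G_v$ is amenable.}

\smallskip
Amenability is not repeated in the statements of the two theorems in \cite{LY19}, but their proofs use \cite[Theorem~3.20]{LY19}, which assumes that $G$ is amenable. With no such assumption both theorems fail (Example~\ref{E:amen}).

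\subsection{Infinite paths}

The infinite path space $\Lambda^\infty$ is locally compact Hausdorff, with a basis of compact open sets $\lambda\Lambda^\infty$ ($\lambda\in\Lambda$). We write $x(n)$ for the vertex $x(n,n)$, and $r(x):=x(0)$. The shifts $\sigma^n$ are continuous, as is the action of $G$ given by $(g\cdot x)(0,n)=g\cdot x(0,n)$. We have $g\cdot(\mu x)=(g\cdot\mu)(g|_\mu\cdot x)$. Put
\[
L(y,x):=\{p-q: p,q\in\bN^k,\ \sigma^p(y)\in G\cdot\sigma^q(x)\},\qquad [x]:=\{y\in\Lambda^\infty:L(y,x)\ne\mt\}.
\]
The condition on $(p,q)$ passes to $(p+n,q+n)$ for all $n\in\bN^k$. Hence $L(y',y)+L(y,x)\subseteq L(y',x)$, and clearly $L(x,y)=-L(y,x)$. So $L(x,x)$ is a group, and for $y\in[x]$ the set $L(y,x)$ is a coset of $L(x,x)=L(y,y)$. Moreover,
\begin{equation}\label{E:lag}
L(\mu y,x)=d(\mu)+L(y,x)\quad\text{and}\quad L(g\cdot y,x)=L(y,x).
\end{equation}

\subsection{The C*-algebra and its path representations}

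Consider the universal unital C*-algebra generated by a unitary representation $u$ of $G$ and a Cuntz--Krieger $\Lambda$-family $s$ with $u_gs_\mu=s_{g\cdot\mu}u_{g|_\mu}$. A \emph{monomial} is an element $s_\mu u_gs_\nu^*$ with $s(\mu)=g\cdot s(\nu)$, and
\[
A:=\O_{G,\Lambda}
\]
is the closed span of the monomials. The $u_g$ are multipliers of $A$. For $n\in\bN^k$,
\begin{equation}\label{E:expand}
s_\mu u_gs_\nu^*=\sum_{\lambda\in s(\nu)\Lambda^n}s_{\mu(g\cdot\lambda)}u_{g|_\lambda}s_{\nu\lambda}^*.
\end{equation}
So all products of monomials can be computed from
\begin{equation}\label{E:product}
(s_\mu u_gs_\nu^*)(s_\alpha u_hs_\beta^*)=\delta_{\nu,\alpha}\,s_\mu u_{gh}s_\beta^*\qquad(d(\nu)=d(\alpha)).
\end{equation}
The gauge action is given by $\gamma_z(s_\mu u_gs_\nu^*)=z^{d(\mu)-d(\nu)}s_\mu u_gs_\nu^*$, and $E:=\int_{\bT^k}\gamma_z\,dz$ is the expectation onto its fixed point algebra $A^\gamma$. Let $A_p$ be the closed span of the monomials with $d(\mu)=d(\nu)=p$. The $A_p$ form an increasing family of C*-subalgebras with union dense in $A^\gamma$. For $v\in\Lambda^0$, let $j_v:\ca(G_v)\to A$ be the homomorphism with $j_v(g)=u_gs_v$, and let $\tau$ be the canonical trace on $\ca(G_v)$.

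The formulas $\pi(u_g)\delta_y=\delta_{g\cdot y}$ and $\pi(s_\mu)\delta_y=\delta_{\mu y}$ (read as $0$ if $s(\mu)\ne r(y)$) define a representation $\pi$ of $A$ on $\ell^2(\Lambda^\infty)$. Let $\pi_x$ be its restriction to the reducing subspace $\ell^2([x])$, and put
\[
\pi_{z,x}:=\pi_x\circ\gamma_z\qquad(z\in\bT^k).
\]
These are the representations used in \cite{LY19}, and they are irreducible. Indeed, for $y\in[x]$ the projections $\pi_x(s_{y(0,n)}s_{y(0,n)}^*)$ decrease to the projection onto $\bC\delta_y$, so an operator commuting with $\pi_x(A)$ is diagonal. It is scalar because some monomial carries $\delta_x$ to $\delta_y$.

\subsection{The diagonal expectation}\label{SS:exp}

The statement of the first theorem involves the contraction $\E$ from $A$ onto $\D_\Lambda:=\overline{\operatorname{span}}\{s_\mu s_\mu^*:\mu\in\Lambda\}$ given by
\begin{equation}\label{E:exp}
\E(s_\mu u_gs_\nu^*)=\delta_{\mu,\nu}\delta_{g,1}\,s_\mu s_\mu^*.
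\end{equation}
We check that it exists; it plays no part in Section~\ref{S:prim}. For fixed $p$, the projections $s_\mu s_\mu^*$ ($\mu\in\Lambda^p$) are orthogonal and are not killed by $\pi$. So $\pi$ is isometric on $\D_\Lambda$ and identifies it with $C_0(\Lambda^\infty)$.

As in \cite{LY19}, let $\Gamma$ be the group of maps $\bN^k\to G$, two maps being identified if they agree on some $m+\bN^k$, and define $g|_y\in\Gamma$ by $g|_y(n):=g|_{y(0,n)}$. Translations act bijectively on $\Gamma$. Since $(gh)|_y=g|_{h\cdot y}\,h|_y$ and $g|_{\mu y}=(g|_\mu)|_y(\,\cdot-d(\mu))$, the formulas
\[
\rho(u_g)\delta_{y,\varphi}=\delta_{g\cdot y,\;g|_y\varphi},\qquad \rho(s_\mu)\delta_{y,\varphi}=\delta_{\mu y,\;\varphi(\,\cdot-d(\mu))}
\]
define a representation $\rho$ on $\ell^2(\Lambda^\infty\times\Gamma)$. A monomial with $d(\mu)=d(\nu)$ fixes $\delta_{\nu y,1}$ exactly when $\mu=\nu$, $g\cdot y=y$ and $g|_{y(0,n)}=1$ for large $n$. By pseudo freeness, this means that $\mu=\nu$ and $g=1$. Therefore $\E(a)(x):=\langle\rho(E(a))\delta_{x,1},\delta_{x,1}\rangle$ satisfies \eqref{E:exp}.

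\section{Gauge- and Diagonal-Invariant Ideals}\label{S:inv}

\begin{defn}
A $G$-invariant set $H\subseteq\Lambda^0$ is \emph{$G$-hereditary} if $s(H\Lambda)\subseteq H$. It is \emph{$G$-saturated} if it contains every $v$ such that $s(v\Lambda^p)\subseteq H$ for some $p\in\bN^k$.\footnote{This is the usual notion of saturation, and the one needed in the proofs in \cite[Section~4]{LY19}. We read the condition $r(\Lambda H)\subseteq H$ in \cite[Definition~4.1]{LY19} as a misprint for it.} An ideal $I$ of $A$ is \emph{gauge-invariant} if $\gamma_z(I)\subseteq I$ for all $z$, and \emph{diagonal-invariant} if $\E(I)\subseteq I$.
\end{defn}

Let $I(H)$ be the ideal generated by $\{s_v:v\in H\}$; it is gauge-invariant. For any ideal $I$, put $H(I):=\{v:s_v\in I\}$. This set is $G$-hereditary and $G$-saturated, because
\[
s_{g\cdot v}=u_gs_vu_g^*,\qquad s_{s(\mu)}=s_\mu^*s_{r(\mu)}s_\mu,\qquad s_v=\sum_{\mu\in v\Lambda^p}s_\mu s_{s(\mu)}s_\mu^*.
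\]
The next lemma is the only place where amenability is used.

\begin{lem}\label{L:crit}
Let $I$ be a gauge-invariant ideal such that $\tau$ vanishes on $j_v^{-1}(I)$ for every $v\notin H(I)$. Then $I=I(H(I))$.
\end{lem}

\begin{proof}
Since $G_v$ is amenable, $\tau$ is faithful on $\ca(G_v)$. So the ideal $j_v^{-1}(I)$ is zero for $v\notin H(I)$.

Put $J:=I(H(I))\subseteq I$. Let $a\in I\cap A_p$, $\mu\in\Lambda^p$ and $v:=s(\mu)$. If $v\in H(I)$, then $as_\mu\in J$. Otherwise $as_\mu=0$, because
\[
s_\mu^*a^*as_\mu\in I\cap s_\mu^*A_ps_\mu\subseteq I\cap j_v(\ca(G_v))=\{0\}.
\]
The finite sums of the $s_\mu s_\mu^*$ ($\mu\in\Lambda^p$) form an approximate identity for $A_p$, so $a\in J$. Thus $I\cap A^\gamma=\overline{\bigcup_p(I\cap A_p)}\subseteq J$. Now for any $a\in I$ we have $E(a^*a)\in I\cap A^\gamma\subseteq J$. Averaging over the induced action of $\bT^k$ on $A/J$ is faithful, so $a\in J$.
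\end{proof}

\begin{thm}[{\cite[Theorem~4.5]{LY19}}]\label{T:inv}
The maps $H\mapsto I(H)$ and $I\mapsto H(I)$ are mutually inverse bijections between the $G$-hereditary $G$-saturated subsets of $\Lambda^0$ and the gauge- and diagonal-invariant ideals of $\O_{G,\Lambda}$.
\end{thm}

\begin{proof}
Let $I$ be gauge- and diagonal-invariant. If $j_v(c)\in I$, then $\tau(c)s_v=\E(j_v(c))\in I$. So Lemma~\ref{L:crit} gives $I=I(H(I))$.

Let $H$ be $G$-hereditary and $G$-saturated. By \eqref{E:expand} and \eqref{E:product}, $I(H)$ is the closed span of the monomials with $s(\nu)\in H$, so it is diagonal-invariant. Let $v\notin H$. Applying saturation repeatedly, we find $x\in v\Lambda^\infty$ with $x(n)\notin H$ for a cofinal sequence of $n\in\bN^k$, and hence for all $n$. As $H$ is $G$-hereditary, no $y\in[x]$ has $r(y)\in H$. So $\pi_x$ kills $I(H)$ but not $s_v$. Therefore $H(I(H))=H$.
\end{proof}

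\section{Primitive Ideals}\label{S:prim}

\subsection{The classification}

\begin{defn}
A nonempty set $T\subseteq\Lambda^0$ is a \emph{maximal $G$-tail} if
\begin{enumeratei}
\item $\Lambda^0\setminus T$ is $G$-hereditary and $G$-saturated;
\item for $v,v'\in T$ there are $\mu\in v\Lambda T$ and $\nu\in v'\Lambda T$ with $s(\mu)\in G\cdot s(\nu)$.
\end{enumeratei}
\end{defn}

For such a $T$, the paths with source in $T$ form a $G$-invariant source-free $k$-graph $\Lambda T$. Its infinite path space $X_T$ is closed in $\Lambda^\infty$. A path $x\in X_T$ is \emph{cofinal} if it belongs to
\[
U_v:=\{y\in X_T: s(v\Lambda)\cap G\cdot y(n)\ne\mt\text{ for some }n\in\bN^k\}
\]
for every $v\in T$. In that case $[x]\subseteq X_T$ and $r([x])=T$. A \emph{cycline triple} of $(G,\Lambda T)$ is a triple $(\mu,g,\nu)$ with $\mu,\nu\in\Lambda T$, $s(\mu)=g\cdot s(\nu)$ and $\mu(g\cdot y)=\nu y$ for all $y\in s(\nu)X_T$. Put
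\[
\Per(T):=\{d(\mu)-d(\nu):(\mu,g,\nu)\text{ is a cycline triple of }(G,\Lambda T)\}.
\]

In this section we assume that
\begin{equation}\tag{F}
\textsf{$G_v$ acts faithfully on $v\Lambda T$ for every maximal $G$-tail $T$ and every $v\in T$.}
\end{equation}
This is weaker than the hypotheses of \cite[Section~5]{LY19}. Their condition (FV) says that $G$ fixes every vertex, so that maximal $G$-tails are the usual maximal tails. Their condition (Cyc) says that $g=1$ in every cycline triple of every $(G,\Lambda T)$. It implies (F), since $(v,g,v)$ is cycline whenever $g$ fixes $v\Lambda T$ pointwise.

\begin{prop}\label{P:core}
Let $P$ be a primitive ideal of $A$. Then $T:=\Lambda^0\setminus H(P)$ is a maximal $G$-tail, and $\bigcap_z\gamma_z(P)=I(\Lambda^0\setminus T)$.
\end{prop}

\begin{proof}
The set $T$ satisfies (i), and it is nonempty as $P\ne A$. Let $v,v'\in T$. Since $P$ is prime, there is a monomial with $s_v(s_\mu u_gs_\nu^*)s_{v'}\notin P$. Then $\mu\in v\Lambda T$ and $\nu\in v'\Lambda T$, which gives (ii).

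Fix $v\in T$ and a finite set $S\subseteq G_v\setminus\{1\}$. Suppose that $g\in S$ fixes $\lambda\in v\Lambda T$. By pseudo freeness $g|_\lambda\in G_{s(\lambda)}\setminus\{1\}$, so by (F) it moves some $\lambda'\in s(\lambda)\Lambda T$, and then $g$ moves $\lambda\lambda'$. An element which moves a path moves all its extensions. So finitely many extensions of $v$ produce a path $\lambda\in v\Lambda T$ moved by every $g\in S$. Then $s_\lambda^*u_gs_\lambda=s_\lambda^*s_{g\cdot\lambda}u_{g|_\lambda}=0$ for $g\in S$. For $c\in\bC G_v$ supported in $S\cup\{1\}$, it follows that $s_\lambda^*j_v(c)s_\lambda=\tau(c)s_{s(\lambda)}$. Since $s_{s(\lambda)}\notin P$, we get
\[
|\tau(c)|\le\|j_v(c)+P\|.
\]
As $S$ was arbitrary, this holds for all $c\in\ca(G_v)$. Now apply Lemma~\ref{L:crit} to $I:=\bigcap_z\gamma_z(P)$, noting that $I\subseteq P$ and $H(I)=H(P)$.
\end{proof}

\begin{lem}\label{L:generic}
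For every maximal $G$-tail $T$ there is a cofinal $x\in X_T$ with $L(x,x)=\Per(T)$. In particular, $\Per(T)$ is a group.
\end{lem}

\begin{proof}
Each $U_v$ ($v\in T$) is open in $X_T$. It is dense: given $\lambda\in\Lambda T$, condition (ii) for $v$ and $s(\lambda)$ yields $\nu$ with $\mt\ne\lambda\nu X_T\subseteq U_v$. Each of the countably many sets
\[
C_{p,q,g}:=\{y\in X_T:\sigma^p(y)=g\cdot\sigma^q(y)\}
\]
is closed, so its boundary in $X_T$ is nowhere dense. By Baire's theorem there is a cofinal $x$ lying on none of these boundaries.

Let $x\in C_{p,q,g}$. Then $x(0,m)X_T\subseteq C_{p,q,g}$ for some $m\ge p,q$. That is, $x(p,m)y=g\cdot(x(q,m)y)$ for all $y\in x(m)X_T$. So
\begin{equation}\label{E:triple}
\big(g\cdot x(q,m),\ g|_{x(q,m)},\ x(p,m)\big)
\end{equation}
is a cycline triple, and $p-q\in\Per(T)$.

Conversely, let $(\mu,g,\nu)$ be cycline, and take $y\in[x]$ with $r(y)=s(\nu)$. Then $\mu(g\cdot y)=\nu y$, so \eqref{E:lag} gives $d(\mu)+L(y,x)=d(\nu)+L(y,x)$. Hence $d(\mu)-d(\nu)\in L(x,x)$.
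\end{proof}

\begin{thm}[{cf.~\cite[Theorem~5.5]{LY19}}]\label{T:prim}
There is a bijection
\[
\coprod_{T\text{ a maximal $G$-tail}}\{T\}\times\widehat{\Per(T)}\longrightarrow\Prim(\O_{G,\Lambda}),\qquad (T,f)\longmapsto\ker\pi_{z,y},
\]
where $z\in\bT^k$ is any extension of $f$ and $y$ is any cofinal path in $X_T$.
\end{thm}

\begin{proof}
By Proposition~\ref{P:core}, $\Prim(A)$ is the disjoint union, over the maximal $G$-tails $T$, of the sets $\Prim_T:=\{P:H(P)=\Lambda^0\setminus T\}$. Fix $T$, and take $x$ as in Lemma~\ref{L:generic}. For every cofinal $y\in X_T$ we have $r([y])=T$, so $\ker\pi_{z,y}\in\Prim_T$. By Proposition~\ref{P:core} and Lemma~\ref{L:orbit}, $\Prim_T$ is a single gauge orbit:
\begin{equation}\label{E:orbit}
\Prim_T=\{\ker\pi_{w,x}:w\in\bT^k\}.
\end{equation}

(a) \emph{If $z$ and $w$ agree on $\Per(T)$, then $\ker\pi_{z,x}=\ker\pi_{w,x}$.} The character $t:=z\overline w$ is trivial on $L(x,x)$, so it takes a single value $t_y$ on each coset $L(y,x)$, $y\in[x]$. By \eqref{E:lag}, the unitary $\delta_y\mapsto t_y\delta_y$ conjugates $\pi_{w,x}$ into $\pi_{z,x}$.

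(b) \emph{For cofinal $y\in X_T$, the ideal $\ker\pi_{z,y}$ alone determines $z|_{\Per(T)}$.} If $(\mu,g,\nu)$ is cycline, then $\pi_y(s_\mu u_g)=\pi_y(s_\nu)\ne0$. So $z^{d(\mu)-d(\nu)}$ is the only scalar $\zeta$ with $s_\mu u_g-\zeta s_\nu\in\ker\pi_{z,y}$.

Now let $y$ be cofinal and $z\in\bT^k$. By \eqref{E:orbit}, $\ker\pi_{z,y}=\ker\pi_{w,x}$ for some $w$. By (b), $z$ and $w$ agree on $\Per(T)$. By (a), $\ker\pi_{z,y}$ therefore depends only on $z|_{\Per(T)}$. Every character of $\Per(T)$ extends to $\bZ^k$, so we obtain a well-defined map $\widehat{\Per(T)}\to\Prim_T$. It is surjective by \eqref{E:orbit} and injective by (b).
\end{proof}

\subsection{The notation of Li and Yang}

Assume (FV) and (Cyc), and let $T$ be a maximal tail. Write $\mu\sim\nu$ if $(\mu,1,\nu)$ is a cycline triple of $(G,\Lambda T)$, and call $\nu$ a \emph{partner} of $\mu$. A path has at most one partner of each degree. Let $H_T$ be the set of $v\in T$ such that, whenever $p-q\in\Per(T)$, every $\mu\in v\Lambda^pT$ has a partner of degree $q$. In \cite[Theorem~5.5]{LY19}, the group attached to $T$ is written as
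\[
\Per_{H_T\Lambda T}=\{d(\mu)-d(\nu):\mu\sim\nu,\ r(\nu)\in H_T\}.
\]
Our proof had no use for $H_T$. The following lemma serves only to show that Theorem~\ref{T:prim} contains the theorem in that notation. Its first sentence is due to \cite[Theorem~4.2]{CKSS14}.

\begin{lem}\label{L:HT}
The set $H_T$ is hereditary in $\Lambda T$, and it is nonempty if $k<\infty$. Whenever it is nonempty, $\Per_{H_T\Lambda T}=\Per(T)$.
\end{lem}

\begin{proof}
A partner of $\lambda\mu$ of degree $d(\lambda)+q$ has the form $\lambda\nu$ with $\mu\sim\nu$. So $H_T$ is hereditary. If $H_T\ne\mt$, the cofinal path $x$ of Lemma~\ref{L:generic} has $x(p)\in H_T$ for all large $p$. Each element of $\Per(T)=L(x,x)$ comes from a triple \eqref{E:triple} with $p$ as large as we like, so it lies in $\Per_{H_T\Lambda T}$.

Let $k<\infty$. The monoid $M:=\{(p,q)\in\bN^{2k}:p-q\in\Per(T)\}$ is generated by its minimal nonzero elements, which are finite in number by Dickson's lemma. For a generator $(p,q)$, take $\alpha\sim\beta$ with $d(\alpha)-d(\beta)=p-q$. If $\mu\in s(\alpha)\Lambda^pT$, then applying $\sigma^{d(\alpha)}$ to $\alpha\mu y=\beta\mu y$ shows that $(\beta\mu)(d(\alpha),d(\alpha)+q)$ is a partner of $\mu$. The same holds with $(\alpha\lambda,\beta\lambda)$ in place of $(\alpha,\beta)$, for any $\lambda\in s(\alpha)\Lambda T$. The finitely many hereditary sets $s(s(\alpha)\Lambda T)$ have a nonempty intersection $K$, since $T$ is a maximal tail. So for each generator $(p,q)$, every path in $K\Lambda^pT$ has a partner of degree $q$. Concatenating partners gives the same for all $(p,q)\in M$. Hence $K\subseteq H_T$.
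\end{proof}

\section{Some Examples}\label{S:ex}

The first example shows that amenability cannot be omitted from either theorem, even under (FV) and (Cyc).

\begin{eg}\label{E:amen}
Let $G$ be the free group on two generators, and let $N_1\supseteq N_2\supseteq\cdots$ be normal subgroups of finite index with trivial intersection. Let $\Lambda$ be the $1$-graph with vertices $v_0,v_1,\dots$ and edge sets $v_{n-1}\Lambda^1v_n=(G/N_n)\sqcup\{e_n\}$. Let $G$ act by translation on each $G/N_n$ and fix all $v_n$ and $e_n$, and put $g|_\mu:=g$. This action is pseudo free and satisfies (FV). The only hereditary saturated sets are $\mt$ and $\Lambda^0$, and all cycline triples have the form $(\mu,1,\mu)$. So (Cyc) holds and $\Per(\Lambda^0)=\{0\}$. Theorem~\ref{T:inv} would exclude nontrivial gauge- and diagonal-invariant ideals, and Theorem~\ref{T:prim} would make $A$ simple.

Consider the representation $\rho$ of Subsection~\ref{SS:exp}. Every ideal of $A$ is gauge-invariant, since $\gamma_z$ is implemented by the multiplier $\sum_nz^{-n}s_{v_n}$. Hence $\E(\ker\rho)=0$, and $\ker\rho$ is a proper gauge- and diagonal-invariant ideal. The group $G$ acts freely on $\Lambda^\infty\times\Gamma$, so $\rho\circ j_{v_0}$ factors through $\ca_r(G)$. On the other hand, $\pi\circ j_{v_0}$ contains the trivial representation, because $G$ fixes the path $e_1e_2\cdots$. As $G$ is not amenable, there is $c\in\ca(G)$ with $\rho(j_{v_0}(c))=0$ and $\pi(j_{v_0}(c))\ne0$. Thus $\ker\rho\ne0$.
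\end{eg}

The second example shows that $H_T$ may be empty when $k=\infty$. In that case $\Per_{H_T\Lambda T}$ is not a group, and \cite[Theorem~5.5]{LY19} has to be stated with $\Per(T)$, as in Theorem~\ref{T:prim}.

\begin{eg}
Let $G$ be trivial and $k=\infty$. The vertices of $\Lambda$ are the finite sets $F$ of positive integers. For each $F$ and each $n\in\bN^k$ there is exactly one path of degree $n$ with range $F$, and its source is $F\cup\operatorname{supp}(n)$. Then $T=\Lambda^0$ is the only maximal tail, and two paths are partners exactly when they have the same range and the same source. So $\Per(T)=\bZ^k$. For $i\notin F$, the edge with range $F$ in the $i$th direction has no partner of degree $0$. Hence $H_T=\mt$. Theorem~\ref{T:prim} still applies, and it parametrizes the primitive ideals by $\bT^k$.
\end{eg}

\end{document}
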